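\documentclass[aps,pra]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title{Exactly solvable multistate Landau-Zener models from hyperplane arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every finite arrangement of hyperplanes in Euclidean space, with a positive weight on each hyperplane, defines an exactly solvable multistate Landau-Zener problem. There is one state for each chamber of the arrangement. We construct a complete set of wave functions at all times and prove that their overlap matrix is the Varchenko matrix of the arrangement. Orthogonalizing these solutions in two orders, both fixed by the geometry, gives all transition probabilities between diabatic levels. When the hyperplanes cross normally, each scattering amplitude is a product of two-state amplitudes, one for each hyperplane. Points on a line give the equal slope model. In higher dimensions we obtain a separate family of solvable Hamiltonians for every real matroid. Generic arrangements give models that have linear commuting partners and do not descend from any smaller model. As a by-product we disprove the conjecture that hypercubes, fans, and their products are the only graphs of multitime Landau-Zener models.
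\end{abstract}

\maketitle

\section{Introduction}

The multistate Landau-Zener (LZ) problem is to find the scattering matrix, from $t=-\infty$ to $t=+\infty$, of the equation
\begin{equation}
i\partial_t\Psi=H(t)\Psi,\qquad H(t)=A+Bt,
\label{LZ}
\end{equation}
where $A$ and $B$ are constant Hermitian matrices. The two-state case has been understood since 1932 \cite{LZ}. With more states, closed answers are known only for special $A$ and $B$, and a central question is how large the solvable class is.

Patra and Yuzbashyan \cite{PY} sorted the solvable Hamiltonians known in 2014 into a few ancestors and their descendants, which arise by changing the representation of a Lie algebra. Besides the two-state model, the ancestors were the equal slope \cite{DO,BE}, bow-tie, and generalized bow-tie \cite{BT} models. They constructed commuting partners for these models and proposed integrability as a guide to new ones. The zero curvature conditions of Ref.~\cite{SYCPS} made this idea systematic. The list now also includes the driven Tavis-Cummings model \cite{TC}, interacting fermions \cite{Quest}, the hypercube and fan families \cite{CSS}, $\gamma$-magnets and their Majorana form \cite{Gamma}, and several few-state models \cite{Quest,CLSS}. It is still a short list. Computer searches have supported the conjecture that one large part of it, the multitime models, is complete \cite{LS}.

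In this paper we show that the solvable class contains a model for every real hyperplane arrangement. Take $M$ distinct hyperplanes $L_a\subset\mathbb R^d$ with equations
\[
\ell_a(y)\equiv n_a\cdot y-c_a=0,\qquad |n_a|=1,
\]
and weights $\nu_a>0$. Call a set $I\subset\{1,\dots,M\}$, possibly empty, \textit{independent} if the normals $n_a$, $a\in I$, are linearly independent. To each such set assign a basis state $\ket I$ and the flat $F_I=\bigcap_{a\in I}L_a$, with $F_\emptyset=\mathbb R^d$. Let $z_I(x)$ be the point of $F_I$ nearest to $x$, and let $\pi_I$ be the orthogonal projector onto the directions parallel to $F_I$. We write $I+a=I\cup\{a\}$ and $I-a=I\setminus\{a\}$. If $a\notin I$ and $I+a$ is independent, we call $(I,a)$ an \textit{edge} and put $m_{I,a}=\pi_In_a/|\pi_In_a|$. Finally, choose a line $x(t)=x_0+t\xi$ with $\xi\ne0$. The \textit{arrangement model} is
\begin{equation}
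\begin{gathered}
H(t)=\sum_I\ve_I(t)\ket I\bra I+\sum_{\text{edges}}\sqrt{\nu_a}\,(\xi\cdot m_{I,a})\big(\ket I\bra{I+a}+\ket{I+a}\bra I\big),\\
\ve_I(t)=\frac12\frac{d}{dt}\dist\big(x(t),F_I\big)^2 .
\end{gathered}
\label{model}
\end{equation}
This matrix is real, symmetric, and linear in $t$.

The hyperplanes cut $\mathbb R^d$ into open regions, called chambers. Let $N$ be their number. The arrangement is \textit{simple} if hyperplanes with a common point always have independent normals. In that case there are exactly $N$ independent sets. Otherwise there are more, and we consider Eq.~\eqref{model} on an $N$-dimensional invariant subspace $W$, defined in Sec.~\ref{sec:model}. The Varchenko matrix \cite{Var93} is the $N\times N$ matrix indexed by chambers,
\begin{equation}
V_{CC'}=\prod_{L_a\text{ separates }C\text{ and }C'}\sqrt{p_a},\qquad p_a=e^{-2\pi\nu_a}.
\label{V}
\end{equation}

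\medskip\noindent\textbf{Theorem 1.} \textit{For any arrangement, positive weights, and line, the LZ problem \eqref{model} has a basis of solutions $\Psi_C(t)$, given by the integrals \eqref{Psi}, such that $\langle\Psi_{C'}|\Psi_C\rangle=V_{CC'}$. Order the chambers by increasing distance from $x(t)$ as $t\to-\infty$. Gram-Schmidt orthogonalization in this order gives the solutions that start on a definite diabatic level. The order at $t\to+\infty$ gives those that end on a definite level. The transition probabilities between levels are the explicit rational functions \eqref{Pgen} of $p_1,\dots,p_M$.}
\medskip

No genericity is assumed. Levels may be parallel or degenerate, and they may all cross at one point. For simple arrangements the answer factorizes.

\medskip\noindent\textbf{Theorem 2.} \textit{Let the arrangement be simple and the levels $\ve_I(t)$ distinct, as they are for generic $\xi$. Let $\tau_a^\pm(I)$ be the sign of $\ell_a\big(z_{I-a}(x(t))\big)$ as $t\to\pm\infty$. For an initial state $I$ and a final state $J$, put $\Delta=\{a:\tau_a^-(I)\ne\tau_a^+(J)\}$. Then $P_{I\to J}=0$ unless $\Delta$ contains the symmetric difference $I\triangle J$, in which case}
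\begin{equation}
P_{I\to J}=\prod_{a\in I\triangle J}(1-p_a)\prod_{a\in\Delta\setminus(I\triangle J)}p_a .
\label{product}
\end{equation}

For $d=1$ these are the equal slope model and its known solution. For $M=d$ the Hamiltonians belong to the hypercube families of Ref.~\cite{CSS}. For $M$ hyperplanes in general position, Eq.~\eqref{product} solves a model with $N=\sum_{k\le d}\binom Mk$ states and freely chosen normals, offsets, and weights. To our knowledge, these models are new for $M>d>1$.

Several ingredients have a history. Integrals of a Gaussian times powers of linear functions, and their differential equations for hyperplanes in general position, were studied by Aomoto \cite{Aomoto}. The critical points we use appear in Ref.~\cite{AF}, and Bethe vectors for arrangements are due to Varchenko \cite{Var06}. Yuzbashyan \cite{Yuz} expressed the wave functions of several LZ models as off-shell Bethe integrals for Gaudin magnets. The closest mathematical result we know is that of Glutsyuk and Sabot \cite{GS}, who computed Stokes matrices for generic arrangements with a linear exponent. That equation has a simple pole and is not of the form \eqref{LZ}. Our overlap formula is a relation of the twisted period type \cite{twisted}, and ordering chambers by distance was used for other purposes in Ref.~\cite{LP}. What we add is the Hermitian LZ problem for an arbitrary arrangement and its solution.

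Section~\ref{sec:review} collects two facts about asymptotic states. Section~\ref{sec:model} diagonalizes the arrangement model, and Sec.~\ref{sec:wave} solves its Schr\"odinger equation. Theorems 1 and 2 are proved in Secs.~\ref{sec:S} and \ref{sec:simple}. Section~\ref{sec:desc} treats descendants and the conjecture of Ref.~\cite{LS}.

\section{Asymptotic states: short review}
\label{sec:review}

Write any LZ Hamiltonian as $H=Bt+A_0+G$, where $A_0$ commutes with $B$ and $G$ has no matrix elements between states of equal slope. The joint eigenspaces $W_\alpha$ of $B$ and $A_0$ are the \textit{diabatic levels}. Their energies are $\ve_\alpha(t)=b_\alpha t+e_\alpha$. We put $N_\alpha=\dim W_\alpha$ and $\theta_\alpha(t)=b_\alpha t^2/2+e_\alpha t$. The following fact is standard \cite{BE}; we include a proof that allows degeneracies.

\medskip\noindent\textbf{Lemma 1.} \textit{For large $|t|$ the eigenvalues of $H(t)$ are $\ve_\alpha(t)+O(1/|t|)$, with $N_\alpha$ eigenvalues near level $\alpha$. There is a Hermitian matrix $\Lambda$ commuting with $B$ and $A_0$ such that for every solution the limits
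\[
v^\pm=\lim_{t\to\pm\infty}e^{i(Bt^2/2+A_0t)}\,|t|^{i\Lambda}\,\Psi(t)
\]
exist. The maps $\Psi\mapsto v^\pm$ are unitary.}
\medskip

\textit{Proof.} Let $T=\exp(X/t+Y/t^2)$, with $X$ and $Y$ anti-Hermitian and $[B,X]=-G$. Then
\[
T^{-1}HT=Bt+A_0+t^{-1}\big([B,Y]+[A_0,X]+\tfrac12[G,X]\big)+O(t^{-2}).
\]
The part $Z$ of $X$ that commutes with $B$ is still free. It changes the equal-slope blocks of the $1/t$ term by $[A_0,Z]$, so we can make these blocks commute with $A_0$. We then choose $Y$ to cancel the remaining blocks, and call the resulting coefficient $\Lambda$. This proves the claim about eigenvalues.

Since $\partial_tT=O(t^{-2})$, the derivative of $e^{i(Bt^2/2+A_0t)}|t|^{i\Lambda}T^{-1}\Psi$ is $O(t^{-2})$. The limits therefore exist and have the same norm as $\Psi$. $\square$

\medskip
Let $\mathcal S_\alpha^\pm$ be the space of solutions with $v^\pm\in W_\alpha$, and let $\Pi_\alpha^\pm$ be the orthogonal projector onto it. The probability of a transition from level $\alpha$ to level $\beta$ is
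\begin{equation}
P_{\alpha\to\beta}=N_\alpha^{-1}\tr\Pi_\alpha^-\Pi_\beta^+ .
\label{Pdef}
\end{equation}
For degenerate levels this is averaged over initial states and summed over final ones.

At each end of the time axis we order the levels by writing $\beta\succ\alpha$ if $\theta_\beta-\theta_\alpha\to+\infty$ at that end. Growth in complex time detects this order.

\medskip\noindent\textbf{Lemma 2.} \textit{Suppose that a solution obeys
\[
\big\|\Psi\big(\tfrac{1+i}2s\big)\big\|=O\big(|s|^ke^{\theta_\alpha(s)/2}\big)\quad\text{as }s\to\pm\infty
\]
for some $k$. Then $\Psi\in\bigoplus_{\beta\preceq\alpha}\mathcal S_\beta^\pm$.}
\medskip

\textit{Proof.} We use the Phragm\'en-Lindel\"of theorem in the following form \cite{Titch}. If a function is holomorphic in a closed sector of opening $\pi/4$, is $O(e^{\kappa|t|^2})$ there for some $\kappa$, and has finite limits along both sides, then the two limits are equal.

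Take the upper sign and a level $\beta\succ\alpha$. Let $\phi(t)$ be the $W_\beta$ component of $(1+t)^{i\Lambda}e^{i\theta_\beta(t)}\Psi(t)$ in the sector $0\le\arg t\le\pi/4$. It satisfies the growth condition by Gronwall's inequality. Along the real axis it tends to the $W_\beta$ component of $v^+$. At $t=(1+i)s/2$ we have $|e^{i\theta_\beta(t)}|=e^{-\theta_\beta(s)/2}$, so $\phi\to0$ along the other side. Hence this component of $v^+$ vanishes.

For the lower sign use the opposite sector and $(1-t)^{i\Lambda}$. $\square$

\section{Arrangement model}
\label{sec:model}

The Hamiltonian \eqref{model} is $H(t)=\xi\cdot\mathbf K(x(t))$, where $\mathbf K$ is the vector of $d$ matrices
\begin{equation}
\mathbf K(x)=\sum_I\big(x-z_I(x)\big)\ket I\bra I+\sum_{\text{edges}}\sqrt{\nu_a}\,m_{I,a}\big(\ket I\bra{I+a}+\ket{I+a}\bra I\big).
\label{K}
\end{equation}
For a given $I$, let $n_a^*=\pi_{I-a}n_a/|\pi_{I-a}n_a|^2$, $a\in I$. These vectors form the basis dual to the normals $n_a$, $a\in I$, in their span. Hence
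\begin{equation}
y-z_I(y)=\sum_{a\in I}\ell_a(y)\,n_a^*,\qquad
z_{I-a}(x)-z_I(x)=\ell_a\big(z_{I-a}(x)\big)\,n_a^*\quad(a\in I).
\label{dual}
\end{equation}
It follows that on every edge
\begin{equation}
\ve_{I+a}(t)-\ve_I(t)=\frac{\xi\cdot m_{I,a}}{|\pi_In_a|}\,\ell_a\big(z_I(x(t))\big).
\label{gap}
\end{equation}
The two levels cross when the projection of $x(t)$ onto $F_I$ passes through $L_a$. Their slopes differ by $(\xi\cdot m_{I,a})^2$. States of equal slope are therefore uncoupled, and $p_a$ is the two-state LZ survival probability for this crossing.

\subsection{Bethe vector}

Let $\omega_I$ be the volume of the parallelepiped spanned by the normals $n_a$, $a\in I$. Thus $\omega_\emptyset=1$ and $\omega_{I+a}=|\pi_In_a|\,\omega_I$. For a chamber $C$, let $\sigma_a(C)$ be the sign of $\ell_a$ on $C$. Define a vector $\Omega(y)$ and a function $\Phi_C$ by
\begin{equation}
\Omega_I(y)=(-1)^{|I|}\,\omega_I\prod_{a\in I}\frac{\sqrt{\nu_a}}{\ell_a(y)},\qquad
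\Phi_C(y,x)=\frac{(y-x)^2}2-\sum_a\nu_a\log\big[\sigma_a(C)\ell_a(y)\big].
\label{Omega}
\end{equation}
The dot product of complex vectors is bilinear throughout. The gradient in $y$ is the same for all chambers: $\nabla\Phi=y-x-\sum_a\nu_an_a/\ell_a(y)$.

Apply Eq.~\eqref{K} to $\Omega$, and note that $\pi_In_a=0$ unless $(I,a)$ is an edge. We get
\[
\frac{[\mathbf K\Omega]_I}{\Omega_I}=x-z_I(x)-\sum_a\frac{\nu_a\pi_In_a}{\ell_a(y)}-\sum_{a\in I}\ell_a(y)\,n_a^* .
\]
Using Eq.~\eqref{dual} and $z_I(y)-z_I(x)=\pi_I(y-x)$, we obtain the basic identity
\begin{equation}
[\mathbf K(x)\Omega(y)]_I=\big(x-y+\pi_I\nabla\Phi\big)\,\Omega_I(y).
\label{offshell}
\end{equation}

Let $W$ be the span of all vectors $\Omega(y)$, with $y\in\mathbb C^d$ off the hyperplanes. Its dimension equals that of the span of the functions $1/\ell_I$, where $\ell_I=\prod_{a\in I}\ell_a$. We claim that $\dim W\le N$.

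A \textit{circuit} is a minimal dependent set of hyperplanes with a common point. Removing its smallest index gives a \textit{broken circuit}. The number of independent sets that contain no broken circuit equals $N$ \cite{count}. Each circuit $Z$ carries a relation $\sum_{a\in Z}\lambda_a\ell_a=0$ with all $\lambda_a\neq0$. If $k=\min Z$ and $I\supset Z-k$, then
\[
\frac1{\ell_I}=-\sum_{a\in Z-k}\frac{\lambda_a}{\lambda_k}\,\frac1{\ell_{I-a+k}} .
\]
The sets on the right are independent and have smaller sums of indices. The $N$ sets without broken circuits therefore suffice to span, which proves the claim. A simple arrangement has no circuits, so it has exactly $N$ independent sets.

\subsection{Spectrum}

For real $x$, the function $\Phi_C$ is strictly convex on $C$ and tends to $+\infty$ at the boundary and at infinity. It has a unique critical point $y_C(x)\in C$, which depends smoothly on $x$.

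By Eq.~\eqref{offshell}, $\Omega(y_C)$ is a joint eigenvector of the symmetric matrices $\mathbf K(x)$ with eigenvalue $x-y_C$. Different chambers give different eigenvalues, so these $N$ nonzero vectors are orthogonal. They therefore form a basis of $W$. Thus $\dim W=N$, the space $W$ is invariant, and the components of $\mathbf K(x)$ commute on it. For a simple arrangement, $W$ is the whole space.

The eigenvalues of $H(t)$ on $W$ are
\begin{equation}
E_C(t)=\xi\cdot(x-y_C)=\frac{df_C}{dt},\qquad f_C(t)=\min_{y\in C}\Phi_C\big(y,x(t)\big).
\label{spectrum}
\end{equation}
Since $W$ is invariant under $A$ and $B$, it is invariant under the spectral projectors of $B$, and hence under $A_0$. Section~\ref{sec:review} therefore applies on $W$, with levels taken from the functions $\ve_I(t)$.

\section{Exact wave functions}
\label{sec:wave}

\subsection{Integral representation}

Choose a point $w\in C$ and put
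\begin{equation}
\Psi_C(x)=(2\pi)^{-d/2}\int_{\mathbb R^d}e^{-i\Phi_C(y,x)}\,\Omega(y)\,dr,\qquad y=w+e^{-i\pi/4}r .
\label{Psi}
\end{equation}
The contour avoids all the hyperplanes. Indeed, on it
\begin{equation}
|\ell_a(y)|\ge|\ell_a(w)|/\sqrt2,\qquad -\pi/4<\arg\big[\sigma_a(C)\ell_a(y)\big]<3\pi/4 .
\label{contour}
\end{equation}
We use the principal logarithm. The integrand is then a Gaussian in $r$ times a bounded function, so $\Psi_C$ is an entire function of $x$ with values in $W$. It does not depend on $w\in C$, because a derivative with respect to $w$ is a total derivative in $r$.

The function $\Omega_I$ is constant along the directions parallel to $F_I$. Hence $e^{-i\Phi_C}\Omega_I\,\pi_I\nabla\Phi=i\pi_I\nabla(e^{-i\Phi_C}\Omega_I)$ integrates to zero, and Eq.~\eqref{offshell} gives
\[
i\nabla_x\Psi_C=\mathbf K(x)\Psi_C .
\]
In particular, $\Psi_C(t)\equiv\Psi_C(x(t))$ solves Eq.~\eqref{LZ}.

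\subsection{Overlaps}

\noindent\textbf{Lemma 3.} \textit{For real $x$ we have $\langle\Psi_{C'}|\Psi_C\rangle=V_{CC'}$.}
\medskip

\textit{Proof.} Let $w'\in C'$ and $y'=w'+e^{i\pi/4}r'$. Then
\begin{equation}
\langle\Psi_{C'}|\Psi_C\rangle=(2\pi)^{-d}\iint e^{-i[\Phi_C(y,x)-\Phi_{C'}(y',x)]}\,\Omega(y)\cdot\Omega(y')\,dr\,dr' .
\label{double}
\end{equation}
By the Cauchy-Binet formula, $\Omega(y)\cdot\Omega(y')=\det Q_1$, where
\[
Q_\lambda=1+\lambda\sum_a\frac{\nu_a\,n_an_a^T}{\ell_a(y)\ell_a(y')} .
\]
We will show that this determinant is a Jacobian. The device is a version of the Kuranishi substitution from the theory of oscillatory integrals.

Fix $a$, and write $\sigma=\sigma_a(C)$ and $\sigma'=\sigma_a(C')$. Let $\delta_a=1$ if $\sigma\ne\sigma'$, and $\delta_a=0$ otherwise. The numbers $u=\ell_a(y)$ and $u'=\ell_a(y')$ run over two perpendicular lines in $\mathbb C$. At their intersection point,
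\[
\log\sigma u-\log\sigma'u'=i\pi\delta_a .
\]
This is clear if $\sigma=\sigma'$. Otherwise the arguments differ by an odd multiple of $\pi$. By Eq.~\eqref{contour} and its complex conjugate the difference lies in $(-\pi/2,3\pi/2)$, so it equals $\pi$. The same identity holds for all nearby $u=u'$. Therefore
\[
h_a=\frac{\log\sigma u-\log\sigma'u'-i\pi\delta_a}{u-u'}
\]
is holomorphic near the product of the two lines. On this product it is bounded, together with its first derivatives. It also satisfies $(\partial_u+\partial_{u'})h_a=-1/(uu')$.

For $0\le\lambda\le1$, define a vector $\zeta$ and derivatives $D_j$ by
\[
\zeta=\frac{y+y'}2-x-\lambda\sum_a\nu_an_ah_a,\qquad D_j=\frac{\partial}{\partial y_j}+\frac{\partial}{\partial y'_j}.
\]
Then $D_j\zeta_k=(Q_\lambda)_{kj}$ and $D_j(y-y')=0$. At $\lambda=1$,
\[
\Phi_C(y,x)-\Phi_{C'}(y',x)=(y-y')\cdot\zeta-i\pi\sum_a\nu_a\delta_a .
\]
Thus Eq.~\eqref{double} equals $V_{CC'}\mathcal J(1)$, where
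\[
\mathcal J(\lambda)=(2\pi)^{-d}\iint e^{-i(y-y')\cdot\zeta}\det Q_\lambda\,dr\,dr' .
\]

Let $\hat Q_{kj}$ be the cofactors of $Q_\lambda$. The cofactors of a Jacobian matrix satisfy $\sum_jD_j\hat Q_{kj}=0$ and $\sum_j\hat Q_{kj}D_j\zeta_l=\delta_{kl}\det Q_\lambda$. Consequently,
\[
\partial_\lambda\Big[e^{-i(y-y')\cdot\zeta}\det Q_\lambda\Big]
=\sum_{j,k}D_j\Big[e^{-i(y-y')\cdot\zeta}\,\hat Q_{kj}\,\partial_\lambda\zeta_k\Big].
\]
On the contour $D_j=e^{i\pi/4}\partial/\partial r_j+e^{-i\pi/4}\partial/\partial r_j'$, so the right side is a total derivative. The exponential has Gaussian decay in $r$ and $r'$, uniformly in $\lambda$, because the logarithms have bounded imaginary parts. Hence $\mathcal J$ is constant. At $\lambda=0$ it is a product of two Gaussian integrals and equals $1$. $\square$

\medskip
Introduce for each hyperplane a copy of $\mathbb C^2$ spanned by unit vectors $\ket\pm_a$ with overlap $\sqrt{p_a}<1$. Lemma 3 says that the map
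\begin{equation}
\Psi_C\mapsto\bigotimes_a\ket{\sigma_a(C)}_a
\label{tensor}
\end{equation}
preserves inner products. The vectors on the right are distinct members of a product basis. The $\Psi_C$ are therefore linearly independent and form a basis of solutions.

\section{Scattering matrix}
\label{sec:S}

We now complete the proof of Theorem 1.

\textit{Levels of a chamber.} The point of the closure of $C$ nearest to $x$ lies in the relative interior of a face, so it equals $z_I(x)$ for some $I$. Any two of the polynomials $\dist(x(t),F_I)^2$ either coincide or differ for all large $|t|$. By continuity there are levels $\alpha^\pm(C)$ such that
\begin{equation}
\tfrac12\dist\big(x(t),C\big)^2=\theta_{\alpha^\pm(C)}(t)+\text{const}\qquad\text{for all large }\pm t .
\label{levelC}
\end{equation}
The order of chambers in Theorem 1 is the order $\prec$ of their levels. Chambers with the same level are treated as one block.

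We need a point of $C$ close to the nearest one. Fix $w_0\in C$, let $z$ be the point of the closure of $C$ nearest to $x(s)$, and put $w(s)=z+(w_0-z)/s^2$ for real $|s|\ge1$. Since $|z|=O(|s|)$,
\begin{equation}
|w(s)-x(s)|^2=\dist\big(x(s),C\big)^2+O(1),\qquad |\ell_a(w(s))|\ge|\ell_a(w_0)|/s^2 .
\label{ws}
\end{equation}

\textit{Counting.} We claim that exactly $N_\alpha$ chambers have $\alpha^\pm(C)=\alpha$.

Using $w(t)$ as a trial point in Eq.~\eqref{spectrum} gives $f_C\le\frac12\dist(x(t),C)^2+O(\log|t|)$. On the other hand,
\[
\Phi_C\ge\tfrac12|y-x|^2-\text{const}\cdot\log(2+|x|+|y-x|).
\]
Together these bounds give $|y_C-x|=O(|t|)$, and then
\[
f_C(t)=\tfrac12\dist\big(x(t),C\big)^2+O(\log|t|).
\]
By Lemma 1, each continuous eigenvalue $E_C(t)$ eventually stays within $O(1/|t|)$ of a single level $\alpha$, and $N_\alpha$ eigenvalues follow this level. Integrating Eq.~\eqref{spectrum} gives $f_C=\theta_\alpha+O(\log|t|)$. Comparison with Eq.~\eqref{levelC} shows that $\alpha=\alpha^\pm(C)$, which proves the claim.

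\textit{Growth.} Write $x=x_1+ix_2$ and $y=w+(1-i)\rho$ with $\rho=r/\sqrt2$. Then
\[
\big|e^{-i(y-x)^2/2}\big|=\exp\Big[\tfrac14|w-x_1-x_2|^2-\big|\rho+\tfrac12(w-x_1+x_2)\big|^2\Big].
\]
At the complex time $t=(1+i)s/2$ we have $x_1+x_2=x(s)$. We are free to choose $w=w(s)$ in Eq.~\eqref{Psi}. Equations~\eqref{contour} and \eqref{ws} then give
\[
\big\|\Psi_C\big(\tfrac{1+i}2s\big)\big\|=O\big(|s|^{2d}e^{\dist(x(s),C)^2/4}\big).
\]
By Eq.~\eqref{levelC} and Lemma 2, $\Psi_C$ has components only on the levels $\beta\preceq\alpha^\pm(C)$. The $\Psi_C$ are independent, and the count above shows that the dimensions match. Therefore
\begin{equation}
\operatorname{span}\{\Psi_C:\alpha^\pm(C)\preceq\alpha\}=\bigoplus_{\beta\preceq\alpha}\mathcal S^\pm_\beta .
\label{flag}
\end{equation}
The spaces on the right are mutually orthogonal. They are thus the successive orthogonal complements of the spans on the left, which is the Gram-Schmidt statement in Theorem 1.

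\textit{Probabilities.} For a set $X$ of chambers, let $R[X]$ be the inverse of the submatrix $V_{XX}$, extended by zeros to an $N\times N$ matrix. The projector onto the span of the $\Psi_C$, $C\in X$, is $\sum\ket{\Psi_C}R[X]_{CC'}\bra{\Psi_{C'}}$. Equations~\eqref{Pdef} and \eqref{flag} give
\begin{equation}
\begin{gathered}
P_{\alpha\to\beta}=N_\alpha^{-1}\tr\big(VR_\alpha^-VR_\beta^+\big),\\
R_\alpha^\pm=R\big[\{C:\alpha^\pm(C)\preceq\alpha\}\big]-R\big[\{C:\alpha^\pm(C)\prec\alpha\}\big].
\end{gathered}
\label{Pgen}
\end{equation}
Changing the sign of $\sqrt{p_a}$ conjugates $V$ and all $R[X]$ by the diagonal matrix with entries $\sigma_a(C)$. The trace is unchanged, so it is a rational function of the $p_a$. This proves Theorem 1. $\square$

\section{Simple arrangements}
\label{sec:simple}

In a simple arrangement, different independent sets have different flats. If $\pi_I\ne\pi_J$, the slopes of $\ve_I$ and $\ve_J$ differ for generic $\xi$. If $\pi_I=\pi_J$ and $I\neq J$, then $z_I-z_J$ is a nonzero constant vector, so again $\ve_I\neq\ve_J$ for generic $\xi$.

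Assume from now on that the levels are distinct. By Eq.~\eqref{gap}, $\xi\cdot m_{I,a}\ne0$ on every edge. The signs in Theorem 2 are then well defined:
\[
\tau_a^\pm(I)=\begin{cases}\pm\sgn(\xi\cdot m_{I-a,a})&\text{if }I+a\text{ is independent},\\ \text{the sign of the constant }\ell_a|_{F_I}&\text{otherwise}.\end{cases}
\]
The constant in the second line is nonzero because the arrangement is simple.

\subsection{Product formula}

We prove Theorem 2. Fix $I$ and one end of the time axis. Abbreviate $\tau_a=\tau_a^\pm(I)$, and take $x=x(t)$ far out at that end. In the $a$th copy of $\mathbb C^2$, define
\[
\ket{\tau^\perp}_a=\frac{\ket{-\tau}_a-\sqrt{p_a}\,\ket\tau_a}{\sqrt{1-p_a}} .
\]
This is a unit vector orthogonal to $\ket\tau_a$. We claim that, under the identification \eqref{tensor}, the line $\mathcal S_I^\pm$ is spanned by the unit vector
\begin{equation}
\chi_I^\pm=\bigotimes_{a\notin I}\ket{\tau_a}_a\otimes\bigotimes_{a\in I}\ket{\tau_a^\perp}_a .
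\label{chi}
\end{equation}

First, the point $z_I(x)$ lies on exactly the hyperplanes in $I$. It touches $2^{|I|}$ chambers, whose signs are $\tau_a$ for $a\notin I$ and arbitrary for $a\in I$. The vector $\chi_I^\pm$ is a linear combination of these chambers. Each of them is at distance at most $\dist(x,F_I)$ from $x$, so its level is $\preceq I$.

Second, $\chi_I^\pm$ is orthogonal to $\Psi_C$ unless $C$ lies in the cone where $\tau_a\ell_a\le0$ for all $a\in I$. Write $x-z_I(x)=\sum_{a\in I}\mu_an_a$. Since $n_a^*$ is parallel to $F_{I-a}$, Eq.~\eqref{dual} gives $\mu_a=|n_a^*|^2\,\ell_a(z_{I-a}(x))$, which has the sign $\tau_a$. For $y$ in the cone we therefore have
\[
\big(y-z_I(x)\big)\cdot\big(x-z_I(x)\big)=\sum_{a\in I}\mu_a\ell_a(y)\le0 ,
\]
and so $|y-x|\ge\dist(x,F_I)$. Every chamber in the cone thus has level $\succeq I$, and $\chi_I^\pm$ is orthogonal to all chambers of level $\prec I$. By Eq.~\eqref{flag}, these two facts prove the claim.

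Up to the phases of the asymptotic states, the amplitude of the transition $I\to J$ is $\langle\chi_J^+|\chi_I^-\rangle$. It is a product of one factor for each hyperplane:
\begin{equation}
\begin{array}{c|ccc}
 & a\notin I\cup J & a\in I\cap J & a\in I\triangle J\\ \hline
a\notin\Delta & 1&1&0\\
a\in\Delta & \sqrt{p_a}&-\sqrt{p_a}&\sqrt{1-p_a}
\end{array}
\label{table}
\end{equation}
Squaring the product gives Eq.~\eqref{product}. $\square$

\subsection{Examples}

Let $d=1$, $\ell_a=y-c_a$ with $c_1<\dots<c_M$, and $x(t)=t$. The level $\ve_\emptyset=0$ is coupled with strength $\sqrt{\nu_a}$ to the parallel levels $t-c_a$. This is the equal slope model. Equation~\eqref{product} gives, for instance, $P_{\emptyset\to k}=(1-p_k)\prod_{a<k}p_a$, in agreement with Ref.~\cite{DO}.

Next take three lines in the plane: $\ell_1=y_1$, $\ell_2=y_2$, and $\ell_3=(y_1+y_2-1)/\sqrt2$. Let $x(t)=(2t,t)$ and $g_a=\sqrt{\nu_a}$. In the basis $\emptyset,1,2,3,12,13,23$,
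\[
H=\begin{pmatrix}
0&2g_1&g_2&\frac{3g_3}{\sqrt2}&0&0&0\\
2g_1&4t&0&0&g_2&g_3&0\\
g_2&0&t&0&2g_1&0&2g_3\\
\frac{3g_3}{\sqrt2}&0&0&\frac{9t-3}2&0&\frac{g_1}{\sqrt2}&-\frac{g_2}{\sqrt2}\\
0&g_2&2g_1&0&5t&0&0\\
0&g_3&0&\frac{g_1}{\sqrt2}&0&5t-1&0\\
0&0&2g_3&-\frac{g_2}{\sqrt2}&0&0&5t-2
\end{pmatrix}.
\]
With $q_a=1-p_a$ and rows labeled by the initial state, Theorem 2 gives
\[
P=\begin{pmatrix}
p_1p_2p_3&q_1p_2p_3&p_1q_2p_3&p_1q_3&q_1q_2&q_1p_2q_3&0\\
q_1p_2p_3&p_1p_2p_3&q_1q_2p_3&q_1q_3&p_1q_2&p_1p_2q_3&0\\
p_1q_2p_3&q_1q_2p_3&p_1p_2p_3&0&q_1p_2&q_1q_2q_3&p_1q_3\\
p_1q_3&q_1q_3&0&p_1p_2p_3&0&q_1p_3&p_1q_2p_3\\
q_1q_2p_3&p_1q_2p_3&q_1p_2p_3&0&p_1p_2&p_1q_2q_3&q_1q_3\\
q_1q_3&p_1q_3&0&q_1p_2p_3&0&p_1p_3&q_1q_2p_3\\
0&0&q_3&q_2p_3&0&0&p_2p_3
\end{pmatrix}.
\]
Every row and column sums to one. The zero in the first row reflects destructive interference between the paths $\emptyset\to2\to23$ and $\emptyset\to3\to23$.

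In general, orient each coupling toward the larger slope. The coupling graph becomes the inclusion diagram of the independent sets, so it determines the matroid of the normals. Any list of unit vectors can serve as the normals, because generic offsets $c_a$ make the arrangement simple. Thus every loopless matroid representable over $\mathbb R$ has its own family of solvable LZ models.

\subsection{Commuting partners}

Let $H_a$ be the real symmetric matrix with eigenvectors $\Omega(y_C)$ and eigenvalues $\nu_a/\ell_a(y_C)$. These matrices commute with each other and with $H$. The equation $\nabla\Phi=0$ gives $H=-\sum_a(\xi\cdot n_a)H_a$.

We show that each $H_a$ is linear in $t$. It suffices to express $\Omega_I/\ell_a$ at the critical points as a combination of the $\Omega_J$, with coefficients affine in $x$. There are three cases.

If $(I,a)$ is an edge, $\Omega_I/\ell_a$ is a constant multiple of $\Omega_{I+a}$.

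If $I+a$ is dependent, then $\ell_a=\gamma+\sum_{k\in I}\lambda_k\ell_k$ with $\gamma\ne0$, and
\[
\frac\gamma{\ell_a\ell_I}=\frac1{\ell_I}-\sum_{k\in I}\frac{\lambda_k}{\ell_{I-k+a}} .
\]
The set $I-k+a$ is independent whenever $\lambda_k\ne0$.

If $a\in I$, the equation $n_a^*\cdot\nabla\Phi=0$ reads
\[
\frac{\nu_a}{\ell_a}=n_a^*\cdot(y-x)-\sum_{k\notin I}\frac{\nu_k\,n_a^*\cdot n_k}{\ell_k}.
\]
Multiply it by $\Omega_I$, and use $(y-x)\Omega_I=-[\mathbf K(x)\Omega]_I$ together with the first two cases.

The matrix $\Omega_I(y_C)$ is invertible. Its rows with $|I|\le1$ show that the identity and $H_1,\dots,H_M$ are linearly independent at every $t$. Hence $H$ has at least $M-1$ nontrivial linear commuting partners in the sense of Ref.~\cite{PY}. For $d=1$ they form the maximal linear family of the equal slope model.

\section{Descendants}
\label{sec:desc}

\subsection{Generic arrangement models are not descendants}

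Take generic normals, so that $n_a\cdot n_k^*\ne0$ for every edge $(I,a)$ and every $k\in I$. By Eq.~\eqref{dual},
\begin{equation}
\ell_a\big(z_I(x)\big)=\ell_a(x)-\sum_{k\in I}(n_a\cdot n_k^*)\,\ell_k(x).
\label{wall}
\end{equation}
The constant term of the gap \eqref{gap} thus involves exactly the offsets $c_k$ with $k\in I+a$. Different edges with the same set $I+a$ have nonparallel vectors $m_{I,a}$, since these point along different members of one dual basis. For generic offsets and generic $\xi$, the gaps on different edges are therefore different linear functions of $t$, all with positive slope.

Consider the complex Lie algebra generated by $A$ and $B$. Decomposing $A$ under $\operatorname{ad}B$ shows that it contains $A_0$ and $G$. Decomposing $G$ under $\operatorname{ad}B$ and $\operatorname{ad}A_0$ then isolates $\ket I\bra{I+a}$ and its transpose for every edge. The coupling graph is connected, so the algebra contains $sl(N)$.

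A descendant of a model with fewer than $N$ states generates a Lie algebra of dimension at most $(N-1)^2$, modulo the identity. This is less than $N^2-1$. Generic arrangement models are therefore ancestors in the classification of Ref.~\cite{PY}.

\subsection{Graphs of multitime models}

A multitime LZ model \cite{CSS} is a commuting family $\sum_kB_{jk}x_k+A_j$ with diagonal $B_{jk}=B_{kj}$. Its graph joins two states when their coupling vector, with components $(A_j)_{IJ}$, is nonzero. Coupling vectors on adjacent edges are required to be linearly independent. Li and Sun \cite{LS} conjectured that the only such graphs are hypercubes, fans $K_{2,k}$, and their Cartesian products. We obtain a counterexample by applying the second quantization described in Ref.~\cite{PY} to an oblique cube.

Take $M=d=3$, $c_a=0$, and generic normals. Then $\mathbf K(x)$ is a multitime model on the cube. By Eq.~\eqref{wall}, the expansion of $m_{I,a}$ in the basis $n_1,n_2,n_3$ involves exactly the indices in $I+a$. Together with the remark on dual bases above, this shows that the twelve coupling vectors are pairwise nonparallel.

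Now put two identical fermions on the eight vertices. The operators $\sum\mathbf K_{IJ}(x)\,\psi_I^\dagger\psi_J$ commute and have the multitime form. Their graph is connected and has $\binom82=28$ vertices. The moves available from a given two-particle state use different edges of the cube, so their coupling vectors are pairwise independent. There are at most six such moves.

A product of hypercubes and fans with $28$ vertices must contain a factor $K_{2,5}$, $K_{2,12}$, or $K_{2,26}$. In the first case the remaining factor is a square. In every case the product has a vertex of degree at least seven. Our graph is not such a product, so the conjecture is false.

\section{Discussion}

We have attached an exactly solvable LZ problem to every weighted real hyperplane arrangement. No Lie algebra enters the construction. The spectrum comes from minimizing a convex function in each chamber, the wave functions are integrals over complex planes through the chambers, and the scattering is encoded in the Varchenko matrix. Any classification of solvable LZ Hamiltonians must therefore accommodate all real matroids.

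The result has two limits. First, when a level is degenerate, Theorem 1 determines the solutions that start or end on it and the total probabilities. It does not express the amplitudes in a fixed basis of that level. Second, we do not claim that every solvable model is an arrangement model. The Yang-Yang function of the driven Tavis-Cummings model \cite{Yuz} has the form \eqref{Omega}, but with weights of both signs, and we have not obtained the bow-tie models.

Lemma 3 does not use the signs of the weights, which suggests extending the theory to signed weights and indefinite quadratic forms. It would then be natural to ask whether every solvable LZ Hamiltonian with finitely many states is an invariant sector, or a limit of sectors, of such a model.

\begin{thebibliography}{99}

\bibitem{LZ} L. D. Landau, Phys. Z. Sowjetunion \textbf{2}, 46 (1932); C. Zener, Proc. R. Soc. A \textbf{137}, 696 (1932); E. Majorana, Nuovo Cimento \textbf{9}, 43 (1932); E. C. G. St\"uckelberg, Helv. Phys. Acta \textbf{5}, 369 (1932).

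\bibitem{PY} A. Patra and E. A. Yuzbashyan, J. Phys. A \textbf{48}, 245303 (2015), arXiv:1412.4926.

\bibitem{DO} Yu. N. Demkov and V. I. Osherov, Sov. Phys. JETP \textbf{26}, 916 (1968).

\bibitem{BE} S. Brundobler and V. Elser, J. Phys. A \textbf{26}, 1211 (1993).

\bibitem{BT} V. N. Ostrovsky and H. Nakamura, J. Phys. A \textbf{30}, 6939 (1997); Yu. N. Demkov and V. N. Ostrovsky, J. Phys. A \textbf{34}, 2419 (2001).

\bibitem{SYCPS} N. A. Sinitsyn, E. A. Yuzbashyan, V. Y. Chernyak, A. Patra, and C. Sun, Phys. Rev. Lett. \textbf{120}, 190402 (2018).

\bibitem{TC} N. A. Sinitsyn and F. Li, Phys. Rev. A \textbf{93}, 063859 (2016).

\bibitem{Quest} N. A. Sinitsyn and V. Y. Chernyak, J. Phys. A \textbf{50}, 255203 (2017).

\bibitem{CSS} V. Y. Chernyak, N. A. Sinitsyn, and C. Sun, J. Phys. A \textbf{51}, 245201 (2018); \textbf{53}, 185203 (2020).

\bibitem{Gamma} V. Y. Chernyak, N. A. Sinitsyn, and C. Sun, Phys. Rev. B \textbf{100}, 224304 (2019); B. Tyagi and N. A. Sinitsyn, arXiv:2612.07973.

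\bibitem{CLSS} V. Y. Chernyak, F. Li, C. Sun, and N. A. Sinitsyn, J. Phys. A \textbf{53}, 295201 (2020).

\bibitem{LS} Z. Li and C. Sun, Phys. Rev. Research \textbf{8}, 013006 (2026), arXiv:2512.15046.

\bibitem{Var93} A. Varchenko, Adv. Math. \textbf{97}, 110 (1993).

\bibitem{Aomoto} K. Aomoto, Tokyo J. Math. \textbf{5}, 249 (1982).

\bibitem{AF} K. Aomoto and P. J. Forrester, Compositio Math. \textbf{121}, 263 (2000).

\bibitem{Var06} A. Varchenko, Mosc. Math. J. \textbf{6}, 195 (2006), arXiv:math/0408001.

\bibitem{Yuz} E. A. Yuzbashyan, Ann. Phys. \textbf{392}, 323 (2018).

\bibitem{GS} A. Glutsyuk and C. Sabot, \textit{Stokes matrices of hypergeometric integrals}, arXiv:0712.1707.

\bibitem{twisted} M. Kita and M. Yoshida, Math. Nachr. \textbf{166}, 287 (1994); K. Cho and K. Matsumoto, Nagoya Math. J. \textbf{139}, 67 (1995).

\bibitem{LP} D. Lofano and G. Paolini, Discrete Math. \textbf{344}, 112232 (2021).

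\bibitem{Titch} E. C. Titchmarsh, \textit{The Theory of Functions}, 2nd ed. (Oxford University Press, 1939), Secs. 5.61 and 5.64.

\bibitem{count} T. Zaslavsky, Mem. Amer. Math. Soc. No. 154 (1975); P. Orlik and H. Terao, \textit{Arrangements of Hyperplanes} (Springer, 1992), Secs. 2.3 and 3.2.

\end{thebibliography}

\end{document}
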